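\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Ex}[thm]{Example}

\newcommand{\PP}{{\bf P}}

\begin{document}

\title{Symbolic Powers of Generic Flats and Perfect Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We use error-correcting codes to construct nef divisors on blow ups of
$\PP^n$ along disjoint linear subspaces, and from these we obtain exact
values of Waldschmidt constants. As a corollary, the ideal of $729$
generic planes in $\PP^{11}$ has Waldschmidt constant $3$, which solves a
problem of Dumnicki, Harbourne, Szemberg and Tutaj-Gasi\'nska. The ideal
of $4096$ generic $3$-planes in $\PP^{23}$ has Waldschmidt constant $2$.
We also prove, in every dimension and codimension, Conjecture B of the
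same authors, which identifies the expected Waldschmidt constant of many
disjoint flats.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $I\subset k[\PP^n]$ be the ideal of a union of disjoint linear
subspaces, or {\it flats}. Its symbolic power $I^{(m)}$ is generated by
the forms which vanish to order at least $m$ along each flat. Counting
conditions gives an upper bound for the least degree $\alpha(I^{(m)})$ of
such a form. Lower bounds are much harder to find, even for the
{\it Waldschmidt constant}
$$\gamma(I)=\lim_{m\to\infty}\alpha(I^{(m)})/m.$$
(See \cite[Lemma 2.3.1]{refBH} for the existence of the limit.)

For $s$ generic points of $\PP^n$ the count gives
$\gamma(I)\le\sqrt[n]{s}$. Equality holds when $s$ is an $n$th power
\cite{refNag,refEv}. By recent work of OpenAI it holds for all $s\ge10$
when $n=2$, as Nagata conjectured, and for all $s\gg0$ in every dimension
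\cite{refO1,refO2}; see \cite{refIto} for an account in arbitrary
characteristic. Guardo, Harbourne and Van Tuyl \cite{refGHVT} proposed an
analogue for lines in $\PP^3$. Dumnicki, Harbourne, Szemberg and
Tutaj-Gasi\'nska \cite{refDHST} extended it to flats of any dimension $r$.

For flats of positive dimension, even the analogue of the $n$th power case
is not routine. In \cite[Proposition 4.1]{refDHST}, a specialization onto a
scroll shows that $(n-1)^{n-2}$ generic lines in $\PP^n$ have the predicted
Waldschmidt constant $n-1$. For $729$ generic planes in $\PP^{11}$ the
predicted value is $3$. This value is supported by computer experiments,
and proving it is posed as \cite[Problem 4.2]{refDHST}.

Here we solve that problem (Corollary \ref{golayCor}). The $729$ planes are
indexed by the $729$ words of the ternary Golay code, and the code tells us
how to place them in an arrangement of hyperplanes. We know of no earlier
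case of three or more flats of dimension at least $2$ for which the
predicted value has been proved. By a separate argument we prove
Conjecture B of \cite{refDHST} (Theorem \ref{BThm}), which was known for
points and lines.

Perfect codes have been used before for a different interpolation problem,
that of double points in products of projective spaces; see \cite{refEh}
and \cite{refCGG}. The codes used here control all multiplicities at once.

\subsection{The Predicted Values}

Throughout, $k$ is an uncountable algebraically closed field of any
characteristic. A property holds for a {\it generic} configuration if it
holds outside a countable union of proper closed subsets of the parameter
space. Let $n\ge2r+1$, and let $J_{n,r,s}$ be the ideal of $s$ generic
$r$-planes in $\PP^n$. Put
$$V_{n,r}(\tau)=\sum_{j=0}^r\binom nj(\tau-1)^j.$$
The polynomial $\tau^n-sV_{n,r}(\tau)$ has exactly one real root
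$g_{n,r,s}\ge1$, and it is nonpositive on the interval $[1,g_{n,r,s}]$
\cite[Proposition 2.10 and Lemma 2.11]{refDHST}.

For $t\ge m\ge1$, let $c_{n,r,m,t}$ be the number of conditions imposed on
forms of degree $t$ by vanishing to order $m$ along one $r$-plane. Set
$$P_{n,r,s,m}(t)=\binom{t+n}{n}-s\,c_{n,r,m,t}.$$
This is the Hilbert polynomial of $J_{n,r,s}^{(m)}$
\cite[Lemma 2.3]{refDHST}. The {\it expected Waldschmidt constant} is
$$e_{n,r,s}=\inf\{t/m : t\ge m\ge1,\ P_{n,r,s,m}(t)>0\},$$
where $t$ and $m$ are integers. By \cite[Theorem 2.4]{refDHST},
\begin{equation}\label{chain}
\gamma(J_{n,r,s})\le e_{n,r,s}\le g_{n,r,s}.
\end{equation}
For $s\gg0$, Conjecture A of \cite{refDHST} asserts that the first
inequality is an equality, Conjecture B that the second is, and
Conjecture C that both are.

\subsection{Codes and Nef Divisors}

Let $A$ be a set of $d\ge2$ symbols. The {\it distance} $\delta(u,v)$
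between two words of the same length is the number of positions in which
they differ. A ball of radius $r$ in $A^n$ has exactly $V_{n,r}(d)$
elements. A nonempty subset $C\subseteq A^n$ is an
{\it $r$-error-correcting code} of length $n$ if its words are at mutual
distance at least $2r+1$. The balls of radius $r$ about its words are then
disjoint, so $|C|\,V_{n,r}(d)\le d^n$. The code is {\it perfect} if equality
holds. Note that this equality says precisely that $g_{n,r,|C|}=d$.

\begin{thm}\label{codeThm}
Let $n\ge2r+1$ and $d\ge2$, and assume that $r\in\{1,2\}$ or that
$(r,d)=(3,2)$. Suppose there is an $r$-error-correcting code of length $n$
on $d$ symbols having $s$ words. Let $Z\subset\PP^n$ be a generic union of
$s$ flats of dimension $r$ and $d^n-sV_{n,r}(d)$ points. On the blow up of
$\PP^n$ along $Z$, let $H$ be the hyperplane class and $E$ the total
exceptional divisor. Then:
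\begin{itemize}
\item[(a)] $dH-E$ is nef and $(dH-E)^n=0$; and
\item[(b)] $\gamma(I(Z))=d$.
\end{itemize}
\end{thm}

For a perfect code no points occur, and we obtain:

\begin{cor}\label{golayCor}
Both inequalities in \eqref{chain} are equalities in the following cases.
\begin{itemize}
\item[(a)] For $729$ generic planes in $\PP^{11}$, where
$\gamma(J_{11,2,729})=3$.
\item[(b)] For $4096$ generic $3$-planes in $\PP^{23}$, where
$\gamma(J_{23,3,4096})=2$.
\item[(c)] For $s=d^{n-a}$ generic lines in $\PP^n$, where $d$ is a prime
power, $a\ge2$ and $n=(d^a-1)/(d-1)$. Here $\gamma(J_{n,1,s})=d$.
\end{itemize}
\end{cor}

The case $a=2$ of (c) is contained in \cite[Proposition 4.1]{refDHST}.

\subsection{The Expected Waldschmidt Constant}

Conjecture B was proved for lines in $\PP^3$ in \cite{refGHVT}, and for
$r\le1$ and all $n$ in \cite[Section 3]{refDHST}. We prove it in general,
with an explicit threshold.

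\begin{thm}\label{BThm}
Let $r\ge1$, $n\ge2r+1$ and $s\ge(5n^3)^n$. Then $e_{n,r,s}=g_{n,r,s}$.
\end{thm}

Conjectures A and C are therefore equivalent. We do not prove them.
Corollary \ref{golayCor} gives the equality they predict only for the
values of $(n,r,s)$ listed there.

\section{Preliminaries}\label{prelims}

The proof of Theorem \ref{codeThm} has two steps. We first specialize the
flats so that a curve of negative degree must lie in one of finitely many
$r$-planes. We then use the code to determine how the flats meet each of
these $r$-planes.

\subsection{Notation for Blow Ups}

Let $Z\subset\PP^n$ be a union of disjoint proper flats, possibly of
different dimensions. Let $\pi:X\to\PP^n$ be the blow up along $Z$, let
$E_L$ be the exceptional divisor over a component $L$ of $Z$, and let
$E=\sum_LE_L$. We allow $L$ to be a hyperplane, in which case $E_L$ is $L$
itself. For $m\ge1$ we have
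$$H^0(X,tH-mE)=(I(Z)^{(m)})_t.$$
Each class $H-E_L$ is base point free. For a positive integer $d$, we say
that $Z$ is {\it $d$-nef} if $dH-E$ is nef.

If $Z$ consists of $s$ flats of dimension $r$ and $p$ points, with
$n\ge2r+1$, then
\begin{equation}\label{top}
(\tau H-E)^n=\tau^n-sV_{n,r}(\tau)-p.
\end{equation}
For $p=0$ this is \cite[Remark 2.12 and Proposition 2.10]{refDHST}, and each
point subtracts $1$.

Let $\Pi$ be a flat of positive dimension not contained in $Z$. The scheme
$Z\cap\Pi$ is a reduced union of disjoint flats. The strict transform of
$\Pi$ is the blow up of $\Pi$ along $Z\cap\Pi$, and $H$ and $E$ restrict to
the corresponding classes there.

Finally, consider a projective family over an irreducible base, with a line
bundle $D$ which is nef on one fiber. Then $D$ is nef on a generic fiber.
Indeed, if $B$ is relatively ample, then for each $j\ge1$ the class $jD+B$
is ample on the fibers over a nonempty open set. In particular, if one union
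of disjoint flats of given dimensions is $d$-nef, then so is a generic one.

\subsection{The Restriction Principle}

The next lemma is a form, for nef classes, of a familiar argument: one
restricts to a hypersurface which has the right degree and multiplicities.
That argument is applied to unions of hyperplanes in
\cite[Lemma 2.4.1]{refBH} and to a scroll in
\cite[Proposition 4.1]{refDHST}.

\begin{lem}\label{restrLem}
Let $Z\subset\PP^n$ be a union of disjoint flats and let $|A|=d$. Let
$H_{i,a}$ be hyperplanes, for $1\le i\le q$ and $a\in A$. For $u\in A^q$ put
$$\Pi_u=H_{1,u_1}\cap\cdots\cap H_{q,u_q}.$$
Assume that:
\begin{itemize}
\item[(i)] for each $i$, every component of $Z$ is contained in $H_{i,a}$
for exactly one $a$; and
\item[(ii)] whenever $\Pi_u$ has positive dimension and is not contained in
$Z$, the union $Z\cap\Pi_u$ is $d$-nef in $\Pi_u$.
\end{itemize}
Then $Z$ is $d$-nef.
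\end{lem}

\begin{proof}
Put $D=dH-E$, and suppose $\Gamma\subset X$ is an irreducible curve with
$D\cdot\Gamma<0$. On $E_L$ the class $D$ agrees with the base point free
class $(d-1)H+(H-E_L)$. Hence $\Gamma\not\subset E$.

The strict transform of $H_{i,a}$ has class $H-\sum_{L\subseteq H_{i,a}}E_L$.
By (i), for fixed $i$ these $d$ classes add up to $D$. Thus for each $i$ the
curve $\Gamma$ lies in the strict transform of some $H_{i,u_i}$. It follows
that $\pi(\Gamma)$ is a curve in $\Pi_u$ which is not contained in $Z$. So
$\Gamma$ lies in the strict transform of $\Pi_u$, contrary to (ii).
\end{proof}

\subsection{Some Small Configurations}

\begin{lem}\label{smallLem}
Let $d\ge2$ and $r\ge1$.
\begin{itemize}
\item[(a)] A generic set of $d^r$ points in $\PP^r$ is $d$-nef.
\item[(b)] A generic union of a hyperplane and $(d-1)^r$ points in $\PP^r$
is $d$-nef.
\item[(c)] In $\PP^3$, a generic union of two lines is $2$-nef, and so is a
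generic union of a line and four points.
\end{itemize}
\end{lem}

\begin{proof}
(a) A grid of $d^r$ points is a complete intersection of $r$ forms of degree
$d$, so for the grid $dH-E$ is base point free. This also holds for $d=1$.

(b) Here $dH-E=(d-1)H-E'$, where $E'$ is the exceptional divisor over the
points. Apply the proof of (a) with $d-1$ in place of $d$.

(c) For two lines $L$ and $M$ we have $2H-E=(H-E_L)+(H-E_M)$. For a line $L$
and points $p_1,\ldots,p_4$, apply Lemma \ref{restrLem} with $q=1$ to the
planes $\langle L,p_1\rangle$ and $\langle p_2,p_3,p_4\rangle$. The first
meets the configuration in a line and a point, and the second meets it in
four generic points. These are $2$-nef by (b) and (a).
\end{proof}

\subsection{The Configuration Attached to a Code}\label{constr}

In this subsection $n$, $r$ and $d$ are as in Theorem \ref{codeThm}, and
$C\subseteq A^n$ is an $r$-error-correcting code with $s$ words. Let $U$ be
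the set of words at distance more than $r$ from every word of $C$. Then
$|U|=d^n-sV_{n,r}(d)$. Put $q=n-r$, and write each $w\in A^n$ as
$w=(w',w'')$, with $w'\in A^q$ and $w''\in A^r$.

Choose $qd$ hyperplanes $H_{i,a}\subset\PP^n$ in linear general position,
where $1\le i\le q$ and $a\in A$. Define $\Pi_u$ for $u\in A^q$ as in Lemma
\ref{restrLem}. Each $\Pi_u$ is an $r$-plane. The flat $\Pi_u\cap\Pi_v$ is
cut out by $q+\delta(u,v)$ of the hyperplanes. It therefore has dimension
$r-\delta(u,v)$ if $\delta(u,v)\le r$, and is empty otherwise.

For $c\in C$ put $L_c=\Pi_{c'}$. Distinct words $b,c\in C$ satisfy
$\delta(b',c')\ge(2r+1)-r>r$, so the flats $L_c$ are disjoint. For $w\in U$
choose a point $p_w\in\Pi_{w'}$ which lies on no $H_{i,a}$ with $a\ne w_i$,
and choose these points to be distinct. If $p_w$ were on $L_c$, then
$w'=c'$ and so $\delta(w,c)\le r$, which is false. Thus
$$Z_C=\bigcup_{c\in C}L_c\ \cup\ \{p_w:w\in U\}$$
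is a union of disjoint flats. It satisfies condition (i) of Lemma
\ref{restrLem}. The possible choices of the hyperplanes and the points form
an irreducible variety, which we call $\mathcal T$.

We now turn to condition (ii). Fix $u\in A^q$ with $\Pi_u\not\subseteq Z_C$;
that is, $u\ne c'$ for all $c\in C$. For $c\in C$ put
$$T_c=\{(i,c_i):1\le i\le q,\ c_i\ne u_i\},\qquad
\ell_c=|T_c|=\delta(c',u),$$
and let $C_u=\{c\in C:\ell_c\le r\}$. The components of $Z_C\cap\Pi_u$ are
the points $p_w$ with $w'=u$, together with the flats
\begin{equation}\label{trace}
L_c\cap\Pi_u=\bigcap_{(i,a)\in T_c}(H_{i,a}\cap\Pi_u),\qquad c\in C_u.
\end{equation}
The flat \eqref{trace} has dimension $r-\ell_c$. We first determine how many
components of each dimension there can be.

\begin{lem}\label{typeLem}
The union $Z_C\cap\Pi_u$ consists of $d^r$ points, or of a hyperplane of
$\Pi_u$ and $(d-1)^r$ points, or (only when $(r,d)=(3,2)$) of two lines or
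of a line and four points.
\end{lem}

\begin{proof}
The balls of radius $r$ about the words of $C$, together with the singletons
$\{w\}$ for $w\in U$, partition $A^n$. Intersect this partition with
$\{u\}\times A^r$, which we identify with $A^r$. The ball about $c$ gives the
ball of radius $r-\ell_c$ about $c''$ if $c\in C_u$, and gives nothing
otherwise. We obtain a partition of $A^r$ into balls of radius less than $r$.
It has one ball of radius $j$ for each $j$-dimensional component of
$Z_C\cap\Pi_u$.

If all radii are $0$, there are $d^r$ points. This covers the case $r=1$. If
$r=2$, any two balls of radius $1$ in $A^2$ meet, and the complement of one
such ball has $(d-1)^2$ elements. If $(r,d)=(3,2)$, the balls of radius $0$,
$1$ and $2$ have $1$, $4$ and $7$ elements. The only partitions of $8$ into
such parts, not all equal to $1$, are $7+1$, $4+4$ and $4+1+1+1+1$.
\end{proof}

The flats \eqref{trace} all come from one arrangement of hyperplanes, so they
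might be in special position. The minimum distance of the code rules this
out.

\begin{lem}\label{genericLem}
For a generic point of $\mathcal T$, the union $Z_C\cap\Pi_u$ is $d$-nef in
$\Pi_u$.
\end{lem}

\begin{proof}
Suppose that $b,c\in C_u$ are distinct and that $|T_b\cap T_c|=j\ge1$. The
words $b'$ and $c'$ agree in these $j$ positions, and also wherever both
agree with $u$. Hence
\begin{equation}\label{share}
2r+1\le\delta(b,c)\le(\ell_b-j)+(\ell_c-j)+\delta(b'',c'')\le3r-2j.
\end{equation}
This is impossible for $r\le2$, so in that case the sets $T_c$, $c\in C_u$,
are pairwise disjoint. For $(r,d)=(3,2)$ it forces $j=1$, $\ell_b=\ell_c=3$
and $\delta(b'',c'')=3$. Three binary words cannot differ pairwise in every
position. So in this case each pair $(i,a)$ belongs to at most two of the
sets $T_c$, $c\in C_u$. If it belongs to two, then the corresponding flats
\eqref{trace} are points, and the two sets have no other element in common.

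Fix the hyperplanes $H_{i,u_i}$, and hence $\Pi_u\cong\PP^r$. As the other
hyperplanes vary, their traces $h_{i,a}=H_{i,a}\cap\Pi_u$ range over a dense
set of tuples of hyperplanes of $\Pi_u$. Consider the rational map which
sends such a tuple to the tuple of flats \eqref{trace}. We claim that it is
dominant onto the product of the relevant Grassmannians.

To see this, take general flats $M_c\subset\Pi_u$ of codimension $\ell_c$,
for $c\in C_u$. Take each $h_{i,a}$ to be general among the hyperplanes which
contain every $M_c$ with $(i,a)\in T_c$. If $T_c$ meets no other $T_b$, then
the hyperplanes indexed by $T_c$ are $\ell_c$ general hyperplanes through
$M_c$, and they cut out $M_c$. Otherwise $M_c$ is a point of $\PP^3$. Each of
the three planes indexed by $T_c$ is then general among the planes through
$M_c$ and at most one further point, and the further points are distinct and
general. Such planes meet only in $M_c$. This proves the claim.

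The points $p_w$ with $w'=u$ range independently over a dense open subset of
$\Pi_u$. Thus for a suitable point of $\mathcal T$, the union $Z_C\cap\Pi_u$
is a generic configuration of one of the types in Lemma \ref{typeLem}. It is
then $d$-nef by Lemma \ref{smallLem}. The blow ups of $\Pi_u$ along
$Z_C\cap\Pi_u$ form a projective family over $\mathcal T$, so the same holds
at a generic point of $\mathcal T$.
\end{proof}

\subsection{Counting Conditions}

The last lemma is needed only for Theorem \ref{BThm}.

\begin{lem}\label{countLem}
Let $r\ge1$, $n\ge2r+1$ and $t\ge m\ge1$, and put $\tau=t/m$.
\begin{itemize}
\item[(a)] We have $n!\,c_{n,r,m,t}\ge m^n$.
\item[(b)] If $\tau\ge4n^3$, then
$n!\,c_{n,r,m,t}\ge\bigl(1+\frac1{2m}\bigr)m^nV_{n,r}(\tau)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $q=n-r\ge2$. The number $c_{n,r,m,t}$ counts the monomials of degree $t$
in $n+1$ variables whose degree in the first $q$ variables is less than $m$.
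Monomials of degree $t$ correspond in the usual way to subsets
$\{b_1<\cdots<b_n\}$ of $\{1,\ldots,t+n\}$, and the degree in the first $q$
variables is $b_q-q$. This is less than $m$ exactly when at most $r$ of the
$b_i$ exceed $m+q-1$. Hence
\begin{equation}\label{count}
c_{n,r,m,t}=\sum_{j=0}^r\binom{m+q-1}{n-j}\binom{t-m+r+1}{j}.
\end{equation}

(a) By Vandermonde's identity, the sum \eqref{count} is at least
$$\sum_{j=0}^r\binom{m+q-1}{n-j}\binom rj=\binom{m+n-1}{n}\ge\frac{m^n}{n!}.$$

(b) Put
$$a_j=(n-j)!\binom{m+q-1}{n-j}=\prod_{i=j-r}^{q-1}(m+i).$$
Since $j!\binom{t-m+r+1}{j}\ge(t-m)^j$ for $j\le r$, equation \eqref{count}
gives
$$n!\,c_{n,r,m,t}\ge\sum_{j=0}^r\binom nj a_j\,m^j(\tau-1)^j.$$
As $q\ge2$, we have $a_r\ge m^{n-r}(1+1/m)$. For $j<r$ we have
$a_j\ge m^{n-j}(1-r^2/m)$. Indeed, this is clear if $m\le r^2$, since
$a_j\ge0$, and otherwise it follows from
$\prod_{i=1}^{r-j}(1-i/m)\ge1-r^2/m$.

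Write $V_{n,r}(\tau)=T+R$, where $T=\binom nr(\tau-1)^r$. We have shown that
$$n!\,c_{n,r,m,t}\ge m^n\Bigl(T+R+\frac{T-r^2R}{m}\Bigr).$$
Because $\binom nj\le\binom nr$ for $j\le r$, we have $R\le rT/(\tau-1)$.
Also $\tau-1\ge3n^3\ge r(2r^2+1)$. Thus $T\ge(2r^2+1)R$, which is the same as
$T-r^2R\ge(T+R)/2$.
\end{proof}

\section{Proofs}\label{Proofs}

\begin{proof}[Proof of Theorem \ref{codeThm}]
(a) Take $Z_C$ as in Section \ref{constr}, at a generic point of
$\mathcal T$. There are only finitely many words $u$, so Lemma
\ref{genericLem} applies to all of them at once. By Lemma \ref{restrLem},
$Z_C$ is $d$-nef. It is a disjoint union of $s$ flats of dimension $r$ and
$d^n-sV_{n,r}(d)$ points, so the generic such union $Z$ is also $d$-nef.
Equation \eqref{top} gives $(dH-E)^n=0$.

(b) Put $D=dH-E$. A general hyperplane meets $Z$ in $s$ disjoint flats of
dimension $r-1$. By \eqref{top},
$$H\cdot D^{n-1}=d^{n-1}-sV_{n-1,r-1}(d).$$
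This is positive, because $sV_{n,r}(d)\le d^n$ and
$$V_{n,r}(d)=V_{n-1,r}(d)+(d-1)V_{n-1,r-1}(d)>d\,V_{n-1,r-1}(d).$$
Suppose that $I(Z)^{(m)}$ contains a nonzero form of degree $t$. Then $tH-mE$
is effective. Since $D$ is nef and $D^n=0$,
$$0\le(tH-mE)\cdot D^{n-1}=(t-md)\,H\cdot D^{n-1}.$$
So $t\ge md$, and $\gamma(I(Z))\ge d$.

For rational $\tau>d$, the class $\tau H-E=D+(\tau-d)H$ is the sum of a nef
class and a big class. It is therefore big, and some multiple of it is
effective. Hence $\gamma(I(Z))\le\tau$, and letting $\tau\to d$ completes the
proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{golayCor}]
The following perfect codes exist; see \cite{refGo} or \cite{refMS}. In the
last row $d$ is a prime power and $a\ge2$.
\[
\begin{array}{l|c|c|c|c|c}
\hbox{code} & d & n & r & s & V_{n,r}(d)\\
\hline
\hbox{ternary Golay} & 3 & 11 & 2 & 3^6 & 3^5\\
\hbox{binary Golay} & 2 & 23 & 3 & 2^{12} & 2^{11}\\
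\hbox{Hamming} & d & (d^a-1)/(d-1) & 1 & d^{n-a} & d^a
\end{array}
\]
In each row $sV_{n,r}(d)=d^n$, so $g_{n,r,s}=d$ and the scheme $Z$ of Theorem
\ref{codeThm} has no isolated points. Thus $\gamma(J_{n,r,s})=d$, and
\eqref{chain} gives $e_{n,r,s}=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BThm}]
By \eqref{chain}, it is enough to show that $P_{n,r,s,m}(t)\le0$ whenever
$1\le\tau=t/m\le g_{n,r,s}$. If $\tau\le4n^3$, then Lemma \ref{countLem}(a)
gives
$$n!\binom{t+n}{n}\le(t+n)^n\le(5n^3)^nm^n\le s\,n!\,c_{n,r,m,t}.$$
If $\tau>4n^3$, then $n^2/t\le1/(4m)$. As $\exp(x)\le1+2x$ for $0\le x\le1$,
we get
$$n!\binom{t+n}{n}=t^n\prod_{i=1}^n\Bigl(1+\frac it\Bigr)
\le t^n\exp(n^2/t)\le\Bigl(1+\frac1{2m}\Bigr)m^n\tau^n.$$
By Lemma \ref{countLem}(b),
$$n!\,P_{n,r,s,m}(t)\le
\Bigl(1+\frac1{2m}\Bigr)m^n\bigl(\tau^n-sV_{n,r}(\tau)\bigr).$$
The right side is nonpositive, since $1\le\tau\le g_{n,r,s}$.
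\end{proof}

\renewcommand{\thethm}{\thesection.\arabic{thm}}
\setcounter{thm}{0}

\section{Further Consequences, Examples and Questions}\label{further}

A code need not be perfect to give information about the flats alone.

\begin{prop}\label{hilbProp}
Let $n$, $r$, $d$ and $s$ be as in Theorem \ref{codeThm}, and let
$J=J_{n,r,s}$.
\begin{itemize}
\item[(a)] We have
$$d-\frac{d^n-sV_{n,r}(d)}{d^{n-1}-sV_{n-1,r-1}(d)}\le\gamma(J)\le d.$$
\item[(b)] In characteristic $0$, we have $\dim(J^{(m)})_t=P_{n,r,s,m}(t)$ for
all $m\ge1$ and all $t\ge d(m+n-r-1)-n$.
\end{itemize}
\end{prop}

\begin{proof}
Let $X$ be the blow up along the $s$ flats only. Then $D=dH-E$ is nef on $X$.
Indeed, its degree on a curve is at least the degree of the class in Theorem
\ref{codeThm}(a) on the strict transform of that curve.

(a) If $tH-mE$ is effective, then $(t-md)H\cdot D^{n-1}+mD^n\ge0$. Together
with \eqref{top} this gives the lower bound. The upper bound follows from
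Theorem \ref{codeThm}(b), since $I(Z)^{(m)}\subseteq J^{(m)}$.

(b) We have $K_X=-(n+1)H+(n-r-1)E$, so
$$tH-mE-K_X=(m+n-r-1)D+\bigl(t+n+1-d(m+n-r-1)\bigr)H.$$
This class is nef and big in the stated range. By the Kawamata--Viehweg
theorem \cite[Theorem 4.3.1]{refLaz}, $tH-mE$ has no higher cohomology. Its
Euler characteristic is the Hilbert polynomial of $J^{(m)}$. Finally,
$d\ge2$ and $n\ge2r+1$ give $t\ge2m-1\ge m$, so this polynomial has the value
$P_{n,r,s,m}(t)$.
\end{proof}

\begin{Ex}
Let $J$ be the ideal of $729$ generic planes in $\PP^{11}$. The special
position used in the proof involves $27$ hyperplanes in nine triples. Each
plane is the intersection of the nine hyperplanes named by the first nine
symbols of a Golay word. Each of the other $3^9-3^6$ planes $\Pi_u$ meets the
configuration either in nine points, or in a line and four points.

In characteristic $0$, Proposition \ref{hilbProp}(b) determines the Hilbert
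function of $J^{(m)}$ in all degrees $t\ge3m+13$, and the function vanishes
for $t<3m$. In any characteristic, put $D=3H-E$. Then $K_X=12H-8D$ and
$D^{11}=0$, so for fixed $j$ the Riemann--Roch theorem gives
$$P_{11,2,729,m}(3m+j)=(j-6)\,\frac{H\cdot D^{10}}{10!}\,m^{10}+O(m^9).$$
Hence $3m\le\alpha(J^{(m)})\le3m+7$ for all $m\gg0$.
\end{Ex}

\begin{Ex}
Let $n=4^a-1$ with $a\ge2$. The punctured Preparata code is a binary
$2$-error-correcting code of length $n$ with $s=2^{n+1}/(n+1)^2$ words
\cite[Chapter 15]{refMS}. Proposition \ref{hilbProp}(a) gives
$$2-\frac2{n-1}\le\gamma(J_{n,2,s})\le2.$$
\end{Ex}

We end with two questions. The restriction on $(r,d)$ in Theorem
\ref{codeThm} is used only in Lemmas \ref{typeLem} and \ref{genericLem}. In
other cases \eqref{share} allows many of the flats \eqref{trace} to lie on a
common hyperplane. Does the theorem nevertheless hold for all $r$ and $d$?

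Also, $g_{n,r,s}$ can be an integer when no perfect code exists. For example,
$V_{90,2}(2)=2^{12}$, so $g_{90,2,2^{78}}=2$, but there is no perfect binary
$2$-error-correcting code of length $90$ (see \cite[Chapter 6]{refMS}). Is it
still true that $\gamma(J_{90,2,2^{78}})=2$?

\end{document}
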